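# INELASTIC $J/\psi$ PHOTOPRODUCTION NEAR THE END POINT

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The next-to-leading order (NLO) color-singlet prediction for inelastic $J/\psi$ photoproduction fails when the meson carries nearly all of the photon energy, $z\to1$. The logarithms of $1-z$ responsible for this are summed here to next-to-leading logarithmic (NLL) accuracy. The new ingredient is the one-loop inclusive cross section for an arbitrary unpolarized twist-two light-ray current. It gives the end-point limit of the NLO spectrum in closed form. Together with one Coulomb term at the partonic threshold, it also fixes both logarithms at next-to-next-to-leading order (NNLO). Beyond NLO the results assume the amplitude factorization used for exclusive photoproduction.

---

The reaction $\gamma+\mathcal N\to J/\psi+X$ has long served as a probe of the gluon density [1]. Its energy spectrum is described by $z=pk_\psi/pk_\gamma$, the fraction of the photon energy taken by the meson in the nucleon rest frame. Krämer, Zunft, Steegborn and Zerwas calculated the NLO corrections to the color-singlet model in the static approximation [2]. They found that perturbation theory loses control for $z\to1$, and restricted their predictions to $z<0.9$.

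The NLO calculation has since been repeated and extended to polarization and to color-octet channels [3]. High-energy logarithms have been summed at fixed $z$ [4]. End-point logarithms were summed for the octet channels by Fleming, Leibovich and Mehen [5], who identified the singlet resummation as a missing step. I know of no later solution, and of no complete NNLO calculation.

Two lines of work come closest. In radiative $\Upsilon$ decay and in $e^+e^-\to J/\psi X$, the leading singlet end-point logarithms follow from the evolution of a two-gluon operator [6]. I take this idea over. In diffraction with proton dissociation, evolution from $-t$ to the meson mass has been used at leading logarithmic accuracy and high parton energy [7]. The result below holds at any fixed parton energy and goes one logarithmic order further.

Let $M$ be the meson mass and $\hat s=xs_{\gamma p}$ the squared photon-parton energy. Define

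$$u=1+\eta=\hat s/M^2,\qquad T=(1-z)M^2,\qquad L=-\ln(1-z),\qquad a=\alpha_s/2\pi .$$

A bar denotes the complement, $\bar u=1-u$. The spectrum, integrated over transverse momentum, is written in terms of parton densities $p_i$ and scaling functions $w_i$,

$$\frac{d\sigma}{dz}=\sigma_0\sum_{i=g,q,\bar q}\int dx\,p_i(x,\mu)\,\frac{w_i(u,T,\mu)}{u},\qquad \sigma_0=\frac{256\pi^2\alpha e_c^2|\varphi(0)|^2}{3M^5}. \tag{1}$$

For $z\to1$ the Born cross section [1,2] gives $w_g=\alpha_s^2$ and $w_q=0$. Terms that vanish in this limit are dropped throughout. I use the $\overline{\rm MS}$ scheme with $n_f$ light flavors, $D=2-2\epsilon$ transverse dimensions, and

$$C_g=C_A,\quad \gamma_g=\tfrac{11}{6}C_A-\tfrac13n_f,\quad k_g=\tfrac{67}{18}C_A-\tfrac59n_f;\qquad C_q=C_F,\quad\gamma_q=\tfrac32C_F,\quad k_q=\tfrac72C_F .$$

NLL accuracy requires (i) a separation of the scales $M^2$ and $T$; (ii) the one-loop coefficient at $M^2$ and its two-loop evolution, which are known [8,9]; and (iii) the one-loop corrections at $T$, which are calculated here.

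To separate the scales, put $n=2k_\gamma/M^2$ and let $\Delta$ be the momentum lost by the target. The meson mass shell gives $n\Delta=1+O(1-z)$. Final partons with $\eta_j=nk_j$ and transverse momenta $\mathbf k_j$ therefore obey

$$\sum_j\eta_j=\eta,\qquad\sum_j\mathbf k_j^2/\eta_j=T. \tag{2}$$

All of them are collinear to the target or soft. In the gauge $nA=0$, every collinear field attached to the heavy-quark subgraph costs a factor $\sqrt{1-z}$. The leading operators thus contain two fields in a color singlet, and soft gluons decouple from them. [An octet pair close to its mass shell is an exception, treated at the end.] Up to normalization, the amplitude is

$$\mathcal M=(\varepsilon_\gamma\varepsilon_\psi^*)\,\langle X|\mathcal O[f]|\mathcal N\rangle. \tag{3}$$

Here $\mathcal O[f]$ is the twist-two light-ray operator with weights $f=(f_g,f_q)=(G,F)$. It is specified by its helicity-conserving tree matrix elements,

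$$\langle g|\mathcal O|g\rangle=G(u),\qquad\langle q|\mathcal O|q\rangle=F(u)\sqrt{u\eta},\qquad G(\bar u)=G(u),\quad F(\bar u)=-F(u).$$

The weights are analytic apart from cuts at $u\ge1$ and $u\le0$, and are evaluated at $u+i0$. At lowest order in the collinear interactions,

$$w_i^0=\omega_i|f_i(u)|^2,\qquad\omega_g=1,\quad\omega_q=u\eta. \tag{4}$$

The weights do not depend on the state $X$, so they are those of exclusive photoproduction. Ivanov, Schäfer, Szymanowski and Krasnikov [8] write their coefficient functions as $T_g=\xi\mathcal A_g(y)/(x^2-\xi^2)$ and $T_q=\mathcal A_q(y)$, with $y=(x-\xi)/2\xi$. Inserting parton targets in their factorization formula identifies $f_i(u)$ with the renormalized $\mathcal A_i(u-1)$. Hence

$$f(u,M)=\alpha_s(M)\,[f_0+a\,h(u)],\quad f_0=(1,0),\qquad\frac{df}{d\ln\mu^2}=-(a\mathbb K+a^2\mathbb K_2)f. \tag{5}$$

The function $h$ is their one-loop result at $\mu_R=\mu_F=M$. The kernels $\mathbb K$ and $\mathbb K_2$ are the singlet evolution kernels of generalized parton distributions [9], acting on the coefficient function.

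With the normalization of Ref. [8], $f_0$ reproduces $\sigma_0\alpha_s^2$ exactly. The axial and gluon-transversity operators therefore have no tree-level coefficient. They do not interfere with (3) once the photon and meson spins are summed. They first enter at relative order $\alpha_s^2L^0$, beyond NLL.

The sum of $|\mathcal M|^2$ over $X$ is a deep-inelastic structure function of the colorless current $\mathcal O$, with virtuality $-\Delta^2=T+\boldsymbol\Delta^2\ge T$. For $T\gg\Lambda_{\rm QCD}^2$ it factorizes into ordinary parton densities.

Both factorization steps rest on power counting. The first was verified at one loop in Ref. [8], and the second is verified at one loop below. I do not give an all-order proof, so the statements beyond NLO are conditional on them. They are also confined to the static limit, since uncancelled infrared poles have been reported in the exclusive amplitude at order $\alpha_sv^2$ [10].

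The virtual corrections at the scale $T$ are the one-loop form factors of $\mathcal O$ at $t=\Delta^2=-uT$. Those of the quark operator were studied in Ref. [11]. I obtain all four channels from the $t$-channel cut, a device used for anomalous dimensions in Ref. [12]. Every non-vanishing graph is proportional to $(-t)^{-\epsilon}$, so the cut in $4-2\epsilon$ dimensions determines the form factor completely.

First take $0<u<1$. Denote the external momenta by $p_{1,2}$ and the cut momenta by $\ell_{1,2}$, with $np_1=u$ and $n\ell_1=v$. Then

$$\tau\equiv-\frac{(\ell_1-p_1)^2}{t}=\tau_0-2\sqrt{u\bar uv\bar v}\,\cos\phi,\qquad\tau_0=u\bar v+v\bar u .$$

Projected on the Born spin structure, the one-loop correction to $f_i$ is

$$\delta f_i=a\,\Gamma(\epsilon)\Big(\frac{4\pi\mu^2}{-t}\Big)^{\epsilon}\int_0^1dv\,(v\bar v)^{-\epsilon}\sum_j\langle N_{ij}\rangle f_j(v). \tag{6}$$

The brackets denote the azimuthal average. The $N_{ij}$ are projected color-singlet tree amplitudes, normalized to the soft pole $C_i/\tau$. The scalar triangle fixes the prefactor. Abbreviate $e=u-v$, $U=2u-1$, $V=2v-1$, $c=1-2\tau$ and $S=\sin^2\phi$.

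In the rest frame of $\Delta$, the two-gluon vertex of $\mathcal O$ is the reflection $R=1-2mm^{\rm T}$, where $m$ is the direction of $n$ transverse to the cut pair. Let $R'$ be the same tensor for the external pair. Identify the two polarization spaces by the rotation in the scattering plane, and let $\Pi$ reverse the in-plane polarization. The singlet four-gluon amplitude is then

$$C_A\,[\delta_{13}\delta_{24}/\tau+\Pi_{14}\Pi_{23}/\bar\tau-\Pi_{12}\Pi_{34}],$$

to be contracted with $R_{12}R'_{34}/2D$. The spherical triangle formed by $n$, $\ell_1$ and $p_1$ gives

$$\begin{aligned}
{\rm Tr}\,RR'&=D-4S(u+v-1)^2/\bar\tau^2,&{\rm Tr}\,\Pi R\Pi R'&=D-4Se^2/\tau^2,\\
{\rm Tr}\,\Pi R&=D-4Su\bar u/(\tau\bar\tau),&{\rm Tr}\,\Pi R'&=D-4Sv\bar v/(\tau\bar\tau).
\end{aligned}$$

The double poles cancel because $4u\bar uv\bar vS=\tau\bar\tau-e^2\bar\tau-(u+v-1)^2\tau$. Using the symmetry $\ell_1\leftrightarrow\ell_2$,

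$$N_{gg}=C_A\Big\{\frac{1+4S(u\bar u+v\bar v-1/D)}{\tau}-\frac D2\Big\}. \tag{7}$$

The channels with quarks require two traces. With $\hat p=\gamma\cdot p$ and in units $t=1$, they are ${\rm Tr}[\hat p_1\gamma^\mu\hat\ell_1\hat n\hat\ell_2\gamma_\mu\hat p_2\hat n]/(16u\bar u)$ and $Y=R^{\mu\nu}{\rm Tr}[\hat p_1\gamma_\mu(\hat p_1-\hat\ell_1)\gamma_\nu\hat p_2\hat n]/(8u\bar u)$. They give

$$\begin{aligned}
&N_{qq}=\frac{C_F}{2u\bar u}\Big[\frac{u\bar u+v\bar v+\epsilon e^2}{\tau}-1+(1-\epsilon)\tau_0\Big],\\
&N_{qg}=C_F\frac{Y(u,v)}{\tau},\qquad N_{gq}=\frac{2n_f}{D}\,\frac{v\bar v\,Y(v,u)}{\tau},\\
&8u\bar uv\bar v\,Y(u,v)=2v\bar v(c+\epsilon)(Uc-V)-(U-Vc)(1-U^2-V^2+UVc).
\end{aligned}\tag{8}$$

For $v<u$, put $r=v\bar u/(u\bar v)$ and $\Lambda=\ln\bar v-\ln(1-v/u)$. The averages are $\langle\tau\rangle=\tau_0$ and, through order $\epsilon$,

$$\begin{aligned}
\langle1/\tau\rangle&=\frac{{}_2F_1(1,1+\epsilon;1-\epsilon;r)}{u\bar v}\simeq\frac{1+2\epsilon\Lambda}{e},\\
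\langle S/\tau\rangle&=\frac{D-1}{D}\,\frac{{}_2F_1(1,\epsilon;2-\epsilon;r)}{u\bar v}\simeq\frac{1}{2u\bar v}\Big(1-\frac{\epsilon e\Lambda}{v\bar u}\Big).
\end{aligned}$$

Up to terms that integrate to zero by the symmetry of $G$ and $F$,

$$u\bar uv\bar v\,\langle Y/\tau\rangle=\tfrac12e\langle1/\tau\rangle\,[Ue-(1-\epsilon)v\bar v]-\tfrac14U\,[1-UV-2(1-\epsilon)v\bar v].$$

Rotational invariance gives the soft pole exactly: $\int_0^1 dv\,(v\bar v)^{-\epsilon}\langle1/\tau\rangle=-g_\epsilon/\epsilon$, with $g_\epsilon=\Gamma^2(1-\epsilon)/\Gamma(1-2\epsilon)$. The integral in (6) is therefore $-C_ig_\epsilon f_i/\epsilon+(K_0f+\epsilon K_1f)_i+O(\epsilon^2)$, where $K_0$ and $K_1$ are the first two Taylor coefficients of

$$\int_0^udv\,(v\bar v)^{-\epsilon}\Big\{C_i(1+2\epsilon\Lambda)\frac{f_i(v)-f_i(u)}{e}+\sum_j(\Phi_{ij}+\epsilon\Psi_{ij})f_j(v)\Big\}\pm(u\leftrightarrow\bar u). \tag{9}$$

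The upper sign applies to $i=g$ and the lower sign to $i=q$. The kernels are

$$\begin{aligned}
\Phi_{gg}&=C_A\Big[\frac{2u\bar u+2v\bar v-1}{u\bar v}-1\Big],&\Psi_{gg}&=C_A\Big[1-\frac1{u\bar v}-\frac{(2u\bar u+2v\bar v-1)e\Lambda}{u\bar uv\bar v}\Big],\\
\Phi_{qg}&=-C_F\frac{2u-v}{u\bar v},&\Psi_{qg}&=C_F\Big[\frac1u+\frac{(Ue-v\bar v)\Lambda}{u\bar uv\bar v}\Big],\\
\Phi_{gq}&=n_f\frac{v(1+u-2v)}{u},&\Psi_{gq}&=n_f\Big[\Big(1+\frac{Ve}{u\bar u}\Big)\Lambda-\frac{vV}{u}\Big],\\
\Phi_{qq}&=-C_F\frac{\bar v}{u},&\Psi_{qq}&=C_F\Big[\frac{(u+v-1)\Lambda}{u\bar u}-\frac vu\Big].
\end{aligned}\tag{10}$$

In Feynman-parameter form, the argument of $f$ is $(1-\alpha)u+\beta\bar u$ with $\alpha+\beta\le1$. It moves into the upper half-plane together with $u$. The physical region $u>1$ is thus reached by continuing (9) to $u+i0$ with straight integration paths.

The operator counterterm is $-a\mathbb Kf/\hat\epsilon$, where $1/\hat\epsilon$ is the $\overline{\rm MS}$ pole and $\mathbb K=K_0+{\rm diag}(\gamma_g,\gamma_q)$. The diagonal term accounts for the scaleless graphs. Hence

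$$w_i^{\rm V}=2a\,\omega_i{\rm Re}\,f_i^*\Big\{\Gamma(\epsilon)\Big(\frac{4\pi\mu^2}{uT}\Big)^\epsilon\Big[-\frac{C_ig_\epsilon}{\epsilon}f+K_0f+\epsilon K_1f\Big]_i-\frac{(\mathbb Kf)_i}{\hat\epsilon}\Big\}. \tag{11}$$

The real corrections involve an incoming parton 1 and outgoing partons 2 and 3. In light-cone gauge each amplitude has three graphs. In graph $j$, parton $j$ is attached directly to $\mathcal O$ and the other two meet at a splitting vertex. For $j=2,3$ define $\boldsymbol\theta_j=\mathbf k_j/\eta_j$ and $u_j=1+\eta_j$. Set $u_1=u$, $G_j=G(u_j)$ and $F_j=F(u_j)$. Graph $j$ is proportional to $\mathbf b_j$, where

$$\mathbf b_1=\frac{\boldsymbol\theta_2-\boldsymbol\theta_3}{(\boldsymbol\theta_2-\boldsymbol\theta_3)^2},\qquad\mathbf b_2=\frac{\boldsymbol\theta_3}{\boldsymbol\theta_3^2},\qquad\mathbf b_3=-\frac{\boldsymbol\theta_2}{\boldsymbol\theta_2^2}.$$

Omit a factor $2g_s$ and the color matrix, and put $(\nu_1,\nu_2,\nu_3)=(u,-\eta_2,-\eta_3)$. The light-cone vertices give

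$$\begin{aligned}
g\to gg:&\quad(\boldsymbol\varepsilon_2\boldsymbol\varepsilon_3)(\boldsymbol\varepsilon_1\mathbf W_1)+{\rm cyclic},\qquad\mathbf W_j=\frac1{\nu_j}\Big[\sum_kG_k\mathbf b_k-\frac{G_j\mathbf b_j}{1-\nu_j}\Big],\\
q\to q_2g_3^{+}:&\quad\sqrt{u\eta_2}\;\boldsymbol\varepsilon\cdot\Big[\frac{\eta F_1\mathbf b_1}{\eta_2\eta_3}+\frac{F_2\mathbf b_2}{\eta_3}+\frac{G_3\mathbf b_3}{u_3\eta_2}\Big],\\
q\to q_2g_3^{-}:&\quad\sqrt{u\eta_2}\;\boldsymbol\varepsilon\cdot\Big[\frac{F_1\mathbf b_1}{\eta_3}+\frac{u_2F_2\mathbf b_2}{u\eta_3}+\frac{G_3\mathbf b_3}{u_3u}\Big],\\
g\to q_2\bar q_3:&\quad\sqrt{\frac{\eta_2}{\eta_3}}\;\boldsymbol\varepsilon\cdot\Big[\frac{G_1\mathbf b_1}{\eta}+\frac{u_2F_2\mathbf b_2+\eta_3F_3\mathbf b_3}{u}\Big].
\end{aligned}\tag{12}$$

The signs $\pm$ give the gluon helicity relative to the quark. The second helicity amplitude in the last line follows from $2\leftrightarrow3$.

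The first line holds for any $D$. In the other lines, terms of order $\epsilon$ matter only in the squares $\mathbf b_j^2$, because the soft interference is eikonal. There they produce the usual splitting functions $\hat P+\epsilon P^\epsilon$, with

$$P^\epsilon_{qq}=-C_F\bar\xi,\qquad P^\epsilon_{gq}=-C_F\xi,\qquad P^\epsilon_{qg}=-\xi\bar\xi,\qquad P^\epsilon_{gg}=0 .$$

The squared amplitudes are homogeneous in the $\boldsymbol\theta_j$. The constraint (2) can therefore be traded for an average with the Gaussian weight $\exp(-\eta_2\boldsymbol\theta_2^2-\eta_3\boldsymbol\theta_3^2)$. Dividing by the Born phase space, which is proportional to $(\eta T)^{-\epsilon}$, gives

$$w_i^{\rm R}=2aN_\epsilon\int_0^\eta d\eta_2\Big(\frac{\eta_2\eta_3}{\eta}\Big)^{-\epsilon}\big\langle\,\overline{|A|^2}\,\big\rangle,\qquad N_\epsilon=\Big(\frac{4\pi\mu^2}{T}\Big)^\epsilon\frac{\Gamma(1-\epsilon)}{\Gamma(1-2\epsilon)}. \tag{13}$$

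The overline includes the spin, color, flavor and symmetry factors. Schwinger parameters for the denominators yield

$$\begin{aligned}
&\langle\mathbf b_1^2\rangle=-\frac{\eta_2\eta_3}{\epsilon\eta},\qquad\langle\mathbf b_2^2\rangle=-\frac{\eta_3}{\epsilon},\qquad\langle\mathbf b_2\mathbf b_3\rangle=0,\qquad\langle\mathbf b_1\mathbf b_2\rangle=-\eta_3H(\eta_2/\eta),\\
&H(\rho)=\rho\int_0^1\frac{ds\,(1-s)^{-\epsilon}}{1-\rho s}=-\ln\bar\rho+O(\epsilon),
\end{aligned}$$

together with their images under $2\leftrightarrow3$. There are three kinds of terms.

(a) The square $\mathbf b_1^2$ describes final-state splitting and integrates to

$$aN_\epsilon\eta^{-\epsilon}g_\epsilon\,w_i^0\,(2C_i/\epsilon^2+\gamma_i/\epsilon+k_i). \tag{14}$$

(b) The squares $\mathbf b_{2,3}^2$ describe initial-state splitting with $\xi=u_{2,3}/u$. Write $(P\otimes w)_i=\sum_j\int_{1/u}^1(d\xi/\xi)P_{ji}(\xi)w_j(\xi u)$, where $j$ runs over all partons and $P$ is the full Altarelli–Parisi kernel. After mass factorization these terms give

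$$aN_\epsilon u^{-\epsilon}w_i^0\,(2C_i/\epsilon^2+\gamma_i/\epsilon)+a\Big(\Big[P\ln\frac{uT}{\mu^2}+Q\Big]\otimes w^0\Big)_i. \tag{15}$$

Here $Q=\hat P\ln\bar\xi-P^\epsilon$, with $\ln\bar\xi/\bar\xi$ read as a plus distribution.

(c) The interferences give $-2a\,\omega_i\int_1^udv\,\ln(\eta/e)\sum_jI_{ij}\,{\rm Re}\,f_i^*(u)f_j(v)$ away from $v=u$. With $\eta'=v-1$,

$$\begin{aligned}
I_{gg}&=C_A\Big[\frac2e+\frac{e(1+2u\eta+2v\eta')}{u\eta\,v\eta'}\Big],&I_{gq}&=n_f\frac{v\eta'+e^2}{u\eta},\\
I_{qg}&=C_F\frac{u\eta+e^2}{u\eta\,v\eta'},&I_{qq}&=C_F\frac{u\eta+v\eta'}{u\eta\,e}.
\end{aligned}\tag{16}$$

The soft part $2C_i/e$ must be integrated at finite $\epsilon$. Since $\int_0^1d\rho\,\rho^{-\epsilon}\bar\rho^{\,-1-\epsilon}H(\rho)=g_\epsilon/(2\epsilon^2)$, it removes the first term of (14) exactly.

The remaining double poles, in (11) and (15), cancel and leave $-C_i\pi^2/3$. The single poles cancel for arbitrary $f$. At $\mu^2=T$ the scaling functions are therefore

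$$\boxed{\,w_i=\omega_i|f_i|^2+a(\sqrt T)\,\mathcal W_i[f],\qquad f=f(u,\sqrt T)\,} \tag{17}$$

with

$$\begin{aligned}
\mathcal W_i[f]={}&\ln u\,\big[(P\otimes w^0)_i-2\omega_i{\rm Re}\,f_i^*(\mathbb Kf)_i\big]+\Big[k_i+\gamma_i\ln\frac u\eta-\frac{\pi^2}{3}C_i\Big]w_i^0\\
&+(Q\otimes w^0)_i+2\omega_i{\rm Re}\,f_i^*(K_1f)_i\\
&-2\omega_i\int_1^udv\,\ln\frac{\eta}{e}\;{\rm Re}\,f_i^*(u)\Big[\sum_jI_{ij}f_j(v)-\frac{2C_i}{e}f_i(u)\Big].
\end{aligned}\tag{18}$$

Equations (1), (5), (17) and (18) are the main result. No large logarithm is left in $h$ or $\mathcal W$. Two-loop evolution of $f$ and of the parton densities thus generates the terms of relative order $\alpha_s^nL^n$ and $\alpha_s^nL^{n-1}$ for all $n$, apart from the Coulomb terms discussed below. Terms quadratic in $h$ are dropped. To match to the NLO spectrum, one adds (17) and subtracts its expansion through first order.

The calculation passes four analytic checks.

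(i) For $1<v<u$, the two halves of (9) combine into a kernel for $K_0$ that equals $I_{ij}$ in all four channels. The virtual and real amplitudes were derived separately, so this tests their relative signs and normalizations.

(ii) With $\lambda=\ln\bar u/u+\ln u/\bar u$, Eq. (9) gives

$$\kappa\equiv\mathbb Kf_0=\big(C_A(1-2u\bar u)\lambda+\gamma_g,\;C_FU\lambda\big). \tag{19}$$

This is the scale dependence of the amplitudes of Ref. [8].

(iii) The weights $(-2u\bar u,0)$ and $(0,U)$ are the gluon and quark parts of the energy-momentum tensor. In this basis

$$K_0+\epsilon K_1=\begin{pmatrix}-C_A(\frac{11}6+\frac{203}{36}\epsilon)&n_f(\frac13+\frac{35}{36}\epsilon)\\[2pt]C_F(\frac43+\frac{17}9\epsilon)&-C_F(\frac{17}6+\frac{62}9\epsilon)\end{pmatrix}.$$

This reproduces the one-loop spin-2 form factors [13] with their finite parts, for instance the constants $-203/18$ and $34/9$ in units of $\alpha_s/4\pi$.

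(iv) For $G=0$ and $F=1$, with the upper sign in (9) and no operator mixing, $\mathcal O$ is a component of the vector current. Equation (17) must then equal $\int_{1/u}^1d\xi\,[u(u\xi-1)C_2+C_L/(4\xi)]$, where $C_2$ and $C_L$ are the deep-inelastic coefficient functions [14] at virtuality $\xi uT$. It does, for both quark and gluon targets.

To display the fixed-order content, take $\mu=M$ and write $w_i=\alpha_s^2[\delta_{ig}+aw_i^{(1)}+a^2w_i^{(2)}+\dots]$. Integrating (9) gives

$$(K_1f_0)_g=C_A\Big\{\lambda+(1-2u\bar u)\Big[\frac{{\rm Li}_2(-u/\bar u)}{u}+\frac{{\rm Li}_2(-\bar u/u)}{\bar u}\Big]\Big\}.$$

From here on let $y=\eta/u$ and $\lambda_R={\rm Re}\,\lambda=\ln\eta/u-\ln u/\eta$. For $f=f_0$ and $i=g$, the last integral in (18) equals $C_A\{(1+2u\eta)[\pi^2/(6u)-{\rm Li}_2(y)/\eta]+y/2\}$. The end-point limit of the NLO spectrum is then

$$w_i^{(1)}=(L-\ln u)A_i+B_i+2\delta_{ig}{\rm Re}\,h_g, \tag{20}$$

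$$\begin{aligned}
A_g={}&\gamma_g+2C_A\big[(1+2u\eta)\lambda_R-\ln y+\ln u-\eta-\tfrac12y^2\big],\\
A_q={}&-C_F(2\eta-2\ln u+y),\\
B_g={}&k_g-\gamma_g\ln y-\tfrac{\pi^2}{3}C_A+2C_A\Big\{\tfrac12\ln^2y+(\eta-\ln u+\tfrac12y^2)\ln y-\ln u+{\rm Li}_2(y)\\
&-\tfrac14y^2-\tfrac12y+\lambda_R+\frac{1+2u\eta}{u}\Big[\tfrac{\pi^2}{6}-\tfrac12\ln^2y-{\rm Li}_2(y)\Big]\Big\},\\
B_q={}&-A_q\ln y+2C_F[{\rm Li}_2(y)-\ln u].
\end{aligned}$$

At the next order, the solution of (5) is

$$f/\alpha_s=f_0+a(h+L\kappa)+a^2\big[\tfrac12L^2(\mathbb K+\gamma_g)\kappa+L(\mathbb Kh+\mathbb K_2f_0)\big]+\dots$$

Evolving the parton densities in the same way gives $w^{(2)}=E_2L^2+E_1L+O(L^0)$ for $\eta>0$, with

$$\begin{aligned}
E_2={}&\omega|\kappa|^2+\delta\,{\rm Re}(\mathbb K\kappa)_g-2P\otimes(\delta\,{\rm Re}\,\kappa_g)+\tfrac12P\otimes P\otimes\delta+\tfrac12\gamma_gA,\\
E_1={}&2\omega\,{\rm Re}\,h^*\kappa+2\delta\,{\rm Re}(\mathbb Kh+\mathbb K_2f_0)_g+\partial_s\mathcal W[f_0+s\kappa]\big|_{s=0}\\
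&+\gamma_g\mathcal W[f_0]-P\otimes\big(2\delta\,{\rm Re}\,h_g+\mathcal W[f_0]\big)-P_2\otimes\delta.
\end{aligned}\tag{21}$$

Here $\delta$ stands for $\delta_{ig}$, $\mathcal W[f_0]=B-A\ln u$, and $P_2$ is the two-loop splitting kernel.

The layer $\eta=O(1-z)$ at the partonic threshold remains to be treated. Because of its small width, it contributes at leading power only if the spectrum grows at least like $1/\eta$. Soft and collinear radiation produce only logarithms of $\eta$. However, the photon and the gluon can form an almost on-shell octet pair, which turns into the meson by a dipole transition. Each Coulomb exchange then brings a factor $\zeta=\alpha_s/\sqrt{-\eta-i0}$, so two exchanges contribute at NNLO.

The emission angle enters through $(1-z)/\eta$, so the forward amplitude determines the logarithm. The Born tensor $(\varepsilon_\gamma\varepsilon_\psi^*)(\varepsilon_g\varepsilon_{g'}^*)$ splits into two orthogonal parts. The part antisymmetric in $\varepsilon_\gamma$ and $\varepsilon_g$ proceeds through the $^1S_0$ state and a magnetic transition, with weight $1/4$. The symmetric part proceeds through $P$ waves and an electric transition, with weight $3/4$.

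The Coulomb factors of these transitions are $1-I_{S,P}/\psi_{10}(0)$ in the notation of Garcia i Tormo and Soto [15]. Their expansions (A3) and (A4), continued above threshold, read for three colors

$$R_M=1-\tfrac32\zeta+(1+\tfrac14\ln2)\zeta^2,\qquad R_E=1-\tfrac{17}{9}\zeta+\tfrac{17}{9}\big(\tfrac{23}{24}+\tfrac16\ln2\big)\zeta^2 .$$

The projection on the Born tensor is $(3R_E+R_M)/4=1-\frac{43}{24}\zeta+\dots$, in agreement with the threshold singularity of $h_g$ in Ref. [8]. The squared amplitude is

$$\tfrac34|R_E|^2+\tfrac14|R_M|^2=1+c_{\rm th}\frac{\alpha_s^2}{\eta},\qquad c_{\rm th}=\frac5{216}-\frac{43}{72}\ln2 .$$

Integration down to the kinematic limit $\eta\simeq1-z$ adds

$$\Delta E_{1,g}=4\pi^2c_{\rm th}\,\delta(\eta). \tag{22}$$

Equations (21) and (22) give the complete logarithmic part of the NNLO spectrum on the nucleon, for $z\to1$ at fixed $s_{\gamma p}$. From the following order on, terms with two or more Coulomb exchanges acquire the Sudakov logarithms of octet production. They belong with the octet shape functions [5,15] and are not summed by (17). For $\alpha_s\sim v$ they count as relativistic corrections.

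Three comments follow from these results.

(i) Equation (20) accounts for the breakdown observed in Ref. [2]. At $\eta=1$ and $n_f=3$, for example, $A_g=-18\ln2-9/4\simeq-14.7$. With $\alpha_s=0.25$, the term $aA_g(L-\ln u)$ cancels about 94% of the Born term already at $z=0.9$. The leading term of (17), in contrast, is a square and cannot become negative.

(ii) The imaginary part of $\kappa$ is invisible at NLO. At NNLO it gives $\omega_i|\kappa_i|^2\to4\pi^2C_i^2u^2$ for large $u$. This is the energy dependence and color ratio of two-gluon exchange [7]. Photon-gluon fusion and the onset of dissociative diffraction are thus parts of one amplitude.

(iii) The formulas require $T\gg\Lambda_{\rm QCD}^2$ and $(1-z)u\ll1$. At $z=0.9$, $T$ is about $1\ {\rm GeV}^2$ for $J/\psi$ and $9\ {\rm GeV}^2$ for $\Upsilon$, so bottomonium is the safer application. Partons with $u\gtrsim1/(1-z)$ must be treated at fixed order or by high-energy methods [4,7]. No numerical comparison with NLO programs or with data has been made.

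*In summary.* The color-singlet spectrum near $z=1$ has been reduced to deep-inelastic scattering off the operator that governs exclusive photoproduction, and the one-loop corrections to this scattering have been calculated in all channels. This gives the NLO end-point spectrum in closed form. Given the stated factorization, it also gives the NLL resummation and both NNLO logarithms, in the region that the fixed-order analysis had to exclude.
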